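# The harmonic map heat flow from RCD spaces into regular balls of CAT(1) spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the harmonic map heat flow from an open subset of an RCD(K,N) space into a ball of radius R < π/2 in a CAT(1) space. We prove that it is unique and locally Lipschitz in space and time, with a scale-invariant bound depending only on N and R. The radius π/2 is optimal for regularity. The proof shows that every weak solution is the limit of a heat-kernel averaging scheme.

## 1. Introduction

### Known results

Mayer [Ma] and Jost [J2] constructed the harmonic map heat flow into CAT(0) spaces as the gradient flow of a convex energy. It is characterized by an evolution variational inequality (EVI) [AGS]. Lin, Segatti, Sire and Wang [LSSW] recovered this flow by elliptic regularization. For bounded data on ℝⁿ they proved that it is Lipschitz in space and ½-Hölder in time. Zhang and Zhu [ZZ2], and then Lin and Wang [LW], proved Lipschitz continuity in both variables.

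The strongest interior result I know is due to Han, Zhang and Zhu [HZZ]. For bounded data on a bounded domain in an RCD(K,N) space, the flow into a CAT(0) space is locally Lipschitz and satisfies a Bochner inequality. Boundary regularity is treated in [LZZ].

All these theorems require nonpositive curvature. For smooth targets of curvature at most 1, the natural setting is a regular ball, of radius less than π/2 [HKW, JK, J1]. For singular CAT(1) targets there is an elliptic theory [Se, B+], recently extended to Lipschitz regularity on RCD sources by Gennaioli [Ge]. Such targets are mentioned in [LSSW] as a possible extension, but I know of no existence, uniqueness or regularity theorem for the flow into them. The abstract theory of semiconvex gradient flows does not apply, because the second variation of the energy contains an unbounded negative term of size $|\nabla u|^2|V|^2$.

### Results

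Throughout, $(M,\rho,m)$ is an RCD(K,N) space with $1<N<\infty$ and full support, and is not a point. The target is a closed ball
$$Y=\overline B(o,R),\qquad R<\pi/2,$$
in a complete separable CAT(1) space $(X,d)$, not necessarily locally compact. By scaling, this covers balls of radius less than $\pi/(2\sqrt\kappa)$ in CAT(κ) spaces, and all balls in CAT(0) spaces.

Let $\Omega\subset M$ be open. We write $e(u)$ for the Korevaar–Schoen energy density, normalized so that $e(f)=|\nabla f|^2$ for real functions. Put $E(u)=\frac12\int_\Omega e(u)$ and $d_2(u,v)=\|d(u,v)\|_{L^2(\Omega)}$.

**Definition.** Let $I$ be an open interval. A Borel map $u:\Omega\times I\to Y$ is a *weak solution* if:

- $u(t)\in W^{1,2}_{loc}(\Omega;Y)$ for a.e. $t$;
- $u\in AC^2(J;L^2(U;Y))$ and $e(u)\in L^1(U\times J)$ for all $U\Subset\Omega$, $J\Subset I$;
- for every $Z\in Y$, in the weak sense,
$$(\partial_t-\Delta)\cos d(u,Z)\ \ge\ e(u)\cos d(u,Z).\tag{1}$$

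For the round sphere, the equation $\partial_tu-\Delta u=|\nabla u|^2u$ gives (1) with equality.

**Theorem A (existence and uniqueness).** Let $u_0\in W^{1,2}_{loc}(\Omega;Y)$ have energy $E_0<\infty$, and let
$$\mathcal A=\{v\in W^{1,2}_{loc}(\Omega;Y):E(v)<\infty,\ d(v,u_0)\in W^{1,2}_0(\Omega)\}.$$

1. For $\tau>0$ and $k\ge1$, the functional $E+\frac1{2\tau}d_2^2(\cdot,u^\tau_{k-1})$ has a unique minimizer $u^\tau_k$ in $\mathcal A$. Here $u^\tau_0=u_0$.
2. As $\tau\to0$, the maps $u^\tau(t)=u^\tau_{\lceil t/\tau\rceil}$ converge to a weak solution $u$ on $\Omega\times(0,\infty)$. With $p=8/\cos^2R$,
$$\int_\Omega d^p(u^\tau(t),u(t))\le C(R)\,E_0\,(\tau+\sqrt{\tau t}).$$
3. The curve $u$ is $AC^2$ for $d_2$ on $[0,\infty)$, starts at $u_0$, lies in $\mathcal A$, and has bounded energy. It is the only weak solution with these properties.
4. If $m(\Omega)<\infty$ and the Dirichlet spectrum of $\Omega$ has bottom $\lambda_1>0$, then $u(t)$ converges exponentially in $d_2$ to the unique minimizer of $E$ in $\mathcal A$.

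**Theorem B (regularity).** Put $D_r=B_r(x_0)\times(t_*-r^2,t_*+r^2)$ and assume $Kr^2\ge-1$. Every weak solution on $D_{10r}$ has a representative satisfying
$$d(u(x,t),u(y,s))\le C(N,R)\Big(\frac{\rho(x,y)}r+\frac{|t-s|}{r^2}\Big)\qquad\text{on }D_r.$$

This fails for $R=\pi/2$. For $n\ge3$, the map $x\mapsto(x/|x|,0)$ from $\mathbb R^n$ to a closed hemisphere of $S^n$ is a discontinuous stationary weak solution.

Let $p_h(x,dy)$ be the heat kernel of $M$. For Borel $v:M\to Y$ define
$$T_hv(x)=\operatorname*{argmax}_{Z\in Y}\int\cos d(v(y),Z)\,p_h(x,dy).$$
Put $A(t)=(e^{2Kt}-1)/K$, with $A(t)=2t$ if $K=0$.

**Theorem C (product formula and dimension-free bounds).** Let $u$ be a weak solution on $M\times(0,\infty)$ with $u(t)\to u_0$ in $L^2_{loc}$ as $t\downarrow0$. Then $u(t)=\lim_j(T_{t/j})^ju_0$ in $L^2_{loc}$. In particular $u$ is determined by $u_0$, with no global energy assumption. Moreover,
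$$\operatorname{Lip}u(t)\le\frac{\tan R}{\sqrt{A(t)}},\qquad \operatorname{Lip}u(t)\le\frac{e^{-Kt}}{\cos R}\operatorname{Lip}u_0 .$$

**Relation to earlier work.** If $X$ is CAT(0), projection onto $Y$ is 1-Lipschitz. The scheme in Theorem A is then Mayer's, and $u$ is the EVI flow. Thus Theorems A and B contain [LSSW, Theorem 1.2] and the Lipschitz theorem of [HZZ], with a constant independent of the initial energy. Local energy minimizers are stationary weak solutions (§6, Step 2), so Theorem B also contains the elliptic Lipschitz theorem of [Ge]. We do not treat unbounded data into CAT(0) spaces, the Bochner inequality, or boundary regularity.

**Method and credit.** One step of $T_h$ need only approximate a weak solution to order $o(\sqrt h)$, which seems too weak to iterate. The main observation is that the error, measured by a suitable convex function $\Psi$ on $Y\times Y$, grows by only $o(h)$ per step. Lipschitz bounds can therefore be proved for the scheme.

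Iterated barycenters were used for CAT(0) targets by Sturm [St3]. For spheres, $T_h$ is the diffuse-and-project scheme studied in [LY]. The function $\Psi$ is a variant of those of Jäger–Kaul [JK], Kendall [Ke] and Yokota [Y]. Combining Reshetnyak's inequality with mean-value asymptotics comes from [ZZ1, MS]. Comparing a flow with its time translates is as in [ZZ2, HZZ]. Pushing an interpolation towards $o$ is Serbinowski's idea [Se].

## 2. The source space

We use the following known facts. The heat semigroup is $H_h$, and $\operatorname{lip}$ denotes the pointwise Lipschitz constant.

**(H1)** $M$ is proper, geodesic and locally doubling. The heat kernel is symmetric and has mass one. For $h\le1$ its density is at most $C\,m(B_{\sqrt h}(x))^{-1}e^{-\rho^2(x,y)/5h}$, with $C=C(K,N)$ [JLZ]. Hence $\int\rho^j(x,y)\,p_h(x,dy)\le C_jh^{j/2}$, and the mass outside a ball of fixed radius about $x$ is $O(h^2)$.

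**(H2)** The measures $p_h(x,\cdot)$ and $p_h(x',\cdot)$ have a coupling concentrated on $\{\rho(y,y')\le e^{-Kh}\rho(x,x')\}$ [Sa].

**(H3)** For bounded Borel $f$, one has $(H_hf(x'))^2\le e^{\rho^2(x,x')/A(h)}H_h(f^2)(x)$ [Li]. This bounds the $L^2$ norm of the density $dp_h(x',\cdot)/dp_h(x,\cdot)$, so
$$|H_hf(x')-H_hf(x)|^2\le\big(e^{\rho^2(x,x')/A(h)}-1\big)H_h(f^2)(x).$$

**(H4)** For $U\Subset\Omega$ there is a cutoff $0\le\eta\le1$, compactly supported in $\Omega$ and equal to 1 near $\overline U$, with bounded gradient and Laplacian. For $B_6\Subset B_7$ and $K=-1$ the bounds depend only on $N$ [MN].

**(H5)** If $K=-1$, a bounded subsolution $q\ge0$ of the heat equation on $D_2$ satisfies, for every $\alpha>0$,
$$\operatorname*{ess\,sup}_{D_1}q^\alpha\le \frac{C(N,\alpha)}{m(B_2)}\iint_{D_2}q^\alpha .$$
See [St1]; small exponents follow by the usual absorption argument.

The next facts are from Gigli–Tyulenev [GT]. They hold for Sobolev maps into any complete metric space. Let $n\le N$ be the essential dimension of $M$, and put
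$$k_r(x)=\frac1{r^2m(B_r(x))}\int_{B_r(x)}d^2(u(x),u(y))\,dm(y).$$

**(S1)** $(n+2)k_r\to e(u)$ a.e. and in $L^1_{loc}$.

**(S2)** Locally, $d(u(x),u(y))\le\rho(x,y)(G(x)+G(y))$ outside a null set, with $G\in L^2$. For $U\Subset U'\Subset\Omega$ and $r\le r_0(U,U')$, one has $\int_Uk_r\le C\int_{U'}e(u)$.

**(S3)** The energy on any open set is lower semicontinuous under $L^2_{loc}$ convergence. By the layer-cake formula, so is $\int\eta\,e(u)$ for continuous $\eta\ge0$.

By (S1), two-point inequalities between maps yield inequalities between energy densities. By (S2) and Lebesgue differentiation, a bounded measurable weight $w(y)$ inside $k_r(x)$ can be replaced by $w(x)$ in the limit, for a.e. $x$. For the same reason, terms of order $d^3(u(x),u(y))$ do not contribute when $u$ is bounded.

Maps on $\Omega$ are extended to $M$ by a constant. Versions of the next lemma appear in [MS, HZZ].

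**Lemma 1.** For a bounded map $u\in W^{1,2}_{loc}$, the functions
$$e_h(u)(x)=\frac1{2h}\int d^2(u(x),u(y))\,p_h(x,dy)$$
converge to $e(u)$ in $L^1_{loc}(\Omega)$. For $U\Subset U'\Subset\Omega$ and $h\le1$, one has $\int_Ue_h(u)\le C(1+\int_{U'}e(u))$, where $C$ depends on $u$ only through the diameter of its image.

*Proof.* Splitting into annuli and using (H1) gives
$$e_h(u)\le C\sum_{1\le j\le r_0/\sqrt h}e^{-j}k_{j\sqrt h}+Ch\quad\text{on }U .$$
The terms $j>L$, together with $Ch$, bound the contribution of $\{\rho\ge L\sqrt h\}$. The integral bound follows from (S2). The right side converges in $L^1(U)$, so it suffices to prove a.e. convergence.

At a.e. $x$, the blow-ups of $M$ converge to $\mathbb R^n$ [MN, BS], and their heat kernels converge too [AHT]. Thus $m(B_{s\sqrt h}(x))/m(B_{\sqrt h}(x))\to s^n$, and
$$m(B_{\sqrt h}(x))\,p_h(x,y)-\omega_n(4\pi)^{-n/2}e^{-\rho^2(x,y)/4h}\to0$$
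uniformly on $\{\rho\le L\sqrt h\}$. Push the measure $d^2(u(x),u(y))\,dm(y)/(h\,m(B_{\sqrt h}(x)))$ forward by $y\mapsto\rho(x,y)/\sqrt h$. By (S1), its distribution function tends to $e(u)(x)s^{n+2}/(n+2)$. Therefore
$$e_h(u)(x)\to\tfrac12e(u)(x)\,\omega_n(4\pi)^{-n/2}\int_0^\infty s^{n+1}e^{-s^2/4}\,ds=e(u)(x).\qquad\square$$

## 3. The target and the scheme

### The cone

The ball $Y$ is convex, so its Euclidean cone $\mathcal C$ is a complete CAT(0) space [BH, II.3.14]. Write its points as $aP$, with $a\ge0$ and $P\in Y$. Put $\langle aP,bQ\rangle=ab\cos d(P,Q)$. The cone distance is given by $|z-w|^2=|z|^2+|w|^2-2\langle z,w\rangle$.

On $Y$ this distance is $\delta=2\sin(d/2)$. The metrics $d$ and $\delta$ are comparable and give the same energy densities and pointwise Lipschitz constants. Also
$$|aP-bQ|^2=(a-b)^2+ab\,\delta^2(P,Q).\tag{2}$$
Reshetnyak's quadruple inequality [St2] reads
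$$\langle z,w\rangle+\langle z',w'\rangle-\langle z,w'\rangle-\langle z',w\rangle\le|z-z'|\,|w-w'|.\tag{3}$$
Taking $w'=0$ shows that $\langle\cdot,Z\rangle$ is 1-Lipschitz on $\mathcal C$ for each $Z\in Y$.

A probability measure $\mu$ on $Y$ has a barycenter $w\in\mathcal C$. It satisfies the variance inequality [St2]
$$\int\big(|z-P'|^2-|w-P'|^2\big)\,d\mu(P')\ge|z-w|^2\qquad(z\in\mathcal C).\tag{4}$$
Expanding gives $\int\langle P',z\rangle d\mu-\langle w,z\rangle\le\int\langle P',w\rangle d\mu-|w|^2$. The left side is homogeneous in $z$, so it is nonpositive. Taking $z=0$ and $z=w$ then shows that the right side is zero. Writing $w=aP$, we obtain
$$\int\langle P',Z\rangle\,d\mu\le a\langle P,Z\rangle\quad(Z\in Y),\qquad a=\int\langle P',P\rangle\,d\mu\in[\cos R,1].\tag{5}$$
The lower bound on $a$ comes from $Z=o$. Consequently $\int|w-P'|^2d\mu=1-a^2$.

We call $P$ the *center* of $\mu$. By (5), $T_hv(x)$ is well defined and is the center of $v_*p_h(x,\cdot)$.

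### A stable Jensen inequality

Put
$$\ell(P';P,Z)=\langle P',Z\rangle-\langle P',P\rangle\langle P,Z\rangle .$$
The *defect* of $P\in Y$ for a random point $P'$ is $\sup_{Z\in Y}\mathbb E\,\ell(P';P,Z)$. It is nonnegative, and it vanishes at the center by (5). Set
$$c=\tfrac12\cos R,\quad p=\frac2{c^2},\quad\psi(P)=\langle P,o\rangle-c\in[c,1],\quad \Theta(P,Q)=\frac{\delta(P,Q)}{\sqrt{\psi(P)\psi(Q)}},\quad\Psi=\Theta^p .$$
The function $\Psi$ is bounded and Lipschitz, and $\delta^p\le\Psi\le C\delta^2$.

**Lemma 2.** Let $(P',Q')$ be a random point of $Y\times Y$, and let $P,Q\in Y$. Let $\varepsilon$ be the defect of $P$ for $P'$ plus the defect of $Q$ for $Q'$. Then
$$\Psi(P,Q)\le\mathbb E\,\Psi(P',Q')+C(R)\,\varepsilon .$$

*Proof.* Since $\Psi$ is bounded, we may assume $\varepsilon\le c/2$. Let $a=\mathbb E\langle P',P\rangle$ and $b=\mathbb E\langle Q',Q\rangle$. Taking $Z=o$ in the defect gives
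$$a\psi(P)\ge\mathbb E\psi(P')+c(1-a)-\varepsilon.\tag{6}$$
In particular $a>0$, and likewise $b>0$.

Let $\bar\psi\ge c$ and $V$ be the mean and variance of $\psi(P')$. Then $V\le\mathbb E\delta^2(P',P)=2(1-a)$. For $q=p/(p-1)$, interpolation between $L^1$ and $L^2$ gives
$$\|\psi(P')\|_q\le\bar\psi\,(1+V/\bar\psi^2)^{1/p}\le\bar\psi+\frac V{pc}\le\bar\psi+c(1-a).$$
Together with (6), and the same argument for $Q$, this yields
$$a\psi(P)\ge(1-\varepsilon/c)\|\psi(P')\|_q,\qquad b\psi(Q)\ge(1-\varepsilon/c)\|\psi(Q')\|_q.\tag{7}$$

Apply (3) with $(z,z',w,w')=(aP,bQ,P',Q')$ and take expectations. With $L=|aP-bQ|$,
$$L\,\mathbb E\delta(P',Q')\ge a^2+b^2-a\,\mathbb E\langle Q',P\rangle-b\,\mathbb E\langle P',Q\rangle\ge L^2-\varepsilon .$$
Hence $L^2\le(\mathbb E\delta(P',Q'))^2+2\varepsilon$. By (2) and Hölder's inequality with exponents $p,2q,2q$,
$$ab\,\delta^2(P,Q)\le\|\Theta(P',Q')\|_p^2\,\|\psi(P')\|_q\|\psi(Q')\|_q+2\varepsilon .$$
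Dividing by the product of the inequalities (7) gives $\Theta^2(P,Q)\le\|\Theta(P',Q')\|_p^2+C\varepsilon$. Raise this to the power $p/2$. ∎

### One step of the scheme

**Lemma 3.** Let $v:M\to Y$ be Borel, and let $w(x)=a(x)T_hv(x)$ be the barycenter of $v_*p_h(x,\cdot)$.

1. $T_hv$ is Lipschitz, and $A(h)\,a^2(\operatorname{lip}T_hv)^2\le1-a^2$.
2. If $v$ is Lipschitz and $\operatorname{lip}v\le G$ with $G$ bounded and continuous, then $a\operatorname{lip}T_hv\le e^{-Kh}H_hG$.
3. Let $K=-1$ and $h\le1$. Let $\tilde v:M\to Y$ be Borel and $\chi:M\to[0,1]$ be 1-Lipschitz. Then the center of $\chi(x)v_*p_h(x,\cdot)+(1-\chi(x))\tilde v_*p_h(x,\cdot)$ is $C(R)h^{-1/2}$-Lipschitz in $x$.

*Proof.* Let $\mu,\mu'$ have barycenters $w,w'$, and put $F(P')=|w'-P'|^2-|w-P'|^2$. Applying (4) twice gives
$$2|w-w'|^2\le\int F\,d(\mu-\mu'),\qquad |F(P')|\le|w-w'|\big(2|w-P'|+|w-w'|\big).$$
Take the measures associated with $x$ and $x'$. By (H3),
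$$2|w-w'|\le\big(e^{\rho^2(x,x')/A(h)}-1\big)^{1/2}\Big(2\sqrt{1-a(x)^2}+|w-w'|\Big).$$
So $w$ is Lipschitz and $A(h)(\operatorname{lip}w)^2\le1-a^2$. By (2), $a\operatorname{lip}T_hv\le\operatorname{lip}w$. Since $a\ge\cos R$, this proves part 1.

For part 3 use the same argument with $|F|\le4|w-w'|$. The variation of $\chi$ adds at most $2\rho(x,x')\sup|F|$ to $\int F\,d(\mu-\mu')$.

For part 2, (3) and (5) give $|w-w'|\le\mathbb E\delta(P',Q')$ for every coupling of $\mu$ and $\mu'$. Use (H2), with $r=e^{-Kh}\rho(x,x')$, and integrate $\operatorname{lip}v$ along geodesics. This gives
$$|w(x)-w(x')|\le r\int\sup_{\overline B_r(y)}G\;p_h(x,dy).$$
Let $x'\to x$ and use dominated convergence. ∎

## 4. Weak solutions are approximate centers

To cover implicit Euler steps as well, we allow a forcing term. Let $b:\Omega\to[0,\infty)$ be bounded and Borel, and let $g:\Omega\to Y$ be Borel. With $f_Z=\langle u,Z\rangle$, consider
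$$(\partial_t-\Delta)f_Z\ge e(u)f_Z+b\,\ell(g;u,Z)\qquad(Z\in Y).\tag{8}$$

**Lemma 4.** Let $u$ have the regularity of a weak solution and satisfy (8). Define
$$a_h(x,t)=\int\langle u(y,t),u(x,t+h)\rangle\,p_h(x,dy),$$
$$\varepsilon_h(x,t)=\sup_{Z\in Y}\Big\{\int\ell\big(u(y,t);u(x,t+h),Z\big)\,p_h(x,dy)+h\,b(x)\,\ell\big(g(x);u(x,t+h),Z\big)\Big\}.$$
Then $(1-a_h)/h\to e(u)$ and $\varepsilon_h/h\to0$ in $L^1_{loc}(\Omega\times I)$.

*Proof.* Fix $U\Subset\Omega$ and $J\Subset J'\Subset I$. Compute $e_h$ with the metric $\delta$. Minkowski's inequality gives
$$\Big|\sqrt{(1-a_h)/h}-\sqrt{e_h(u(t))}\Big|\le\frac{\delta(u(t+h),u(t))}{\sqrt{2h}}.$$
The right side is $O(\sqrt h)$ in $L^2(U\times J)$. The first claim follows from Lemma 1 and dominated convergence in $t$.

Take $\eta$ as in (H4). Since $|\nabla f_Z|^2\le e(u)$, we have $(\partial_t-\Delta)(\eta f_Z)\ge S_Z-\omega$ on $M\times J'$, where
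$$S_Z=\eta\big(e(u)f_Z+b\,\ell(g;u,Z)\big),\qquad\omega=2|\nabla\eta|\sqrt{e(u)}+|\Delta\eta|.$$
Test this at time $t+s$ with $H_{h-s}\varphi$, for $0\le\varphi\in\operatorname{Lip}_c(M)$, and integrate in $s$. This gives Duhamel's inequality
$$\eta f_Z(t+h)\ge H_h(\eta f_Z(t))+\int_0^hH_{h-s}(S_Z-\omega)(t+s)\,ds .$$
It holds a.e., simultaneously for all $Z$ in a countable dense set. We estimate its terms on $U\times J$, uniformly in $Z$.

Both $1-\eta$ and the integrable function $\omega$ vanish near $\overline U$. By (H1), replacing $H_h(\eta f_Z)$ by $H_hf_Z$ and dropping $\omega$ costs $O(h^2)$ in $L^1$.

Next, $S=(S_Z)_{Z\in Y}$ belongs to the Bochner space $L^1(M\times J';C_b(Y))$. Its range is separable because $P\mapsto\langle P,\cdot\rangle$ is Lipschitz into $C_b(Y)$. The heat semigroup and time translations are strongly continuous on Bochner $L^1$ spaces, as one sees from simple functions. Hence
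$$\sup_Z\Big|\int_0^hH_{h-s}S_Z(t+s)\,ds-hS_Z(t+h)\Big|=o(h)\quad\text{in }L^1(U\times J).$$
So there are functions $r_h$, independent of $Z$, with $\|r_h\|_{L^1(U\times J)}=o(h)$ and
$$H_hf_Z(t)-\big(1-h\,e(u(t+h))\big)f_Z(t+h)+hb\,\ell(g;u(t+h),Z)\le r_h .$$
By the first claim, $1-h\,e(u(t+h))=a_h+o(h)$ in $L^1$. Taking the supremum over $Z$ finishes the proof, since $\varepsilon_h\ge0$. ∎

**Corollary 5.**

1. If $u,v$ are weak solutions, then $(\partial_t-\Delta)\Psi(u,v)\le0$.
2. If $u,v$ are independent of time and satisfy (8) with data $(b,g)$ and $(b',g')$, then
$$-\Delta\Psi(u,v)\le b\big(\Psi(g,v)-\Psi(u,v)\big)+b'\big(\Psi(u,g')-\Psi(u,v)\big).$$

*Proof.* Put $q=\Psi(u,v)$. In case 1, Lemmas 2 and 4 give $q(t+h)\le H_hq(t)+o(h)$ in $L^1_{loc}$.

In case 2, add to $(u,v)_*p_h(x,\cdot)$ an atom of mass $hb(x)$ at $(g(x),v(x))$ and an atom of mass $hb'(x)$ at $(u(x),g'(x))$. Normalize the result. Since $\ell(P;P,Z)=0$, the defects of $u(x)$ and $v(x)$ for the marginals are at most the corresponding $\varepsilon_h(x)$. Lemma 2 gives
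$$(1+hb+hb')\,q\le H_hq+hb\,\Psi(g,v)+hb'\,\Psi(u,g')+o(h).$$

In either case, multiply by $\varphi/h$, where $\varphi\ge0$ is Lipschitz with compact support, and integrate. By (H1) we may cut $q$ off away from $\operatorname{supp}\varphi$. The spectral theorem gives $h^{-1}\int\varphi(H_hq-q)\to-\int\nabla\varphi\cdot\nabla q$, with the uniform bound $\|\nabla\varphi\|_2\|\nabla q\|_2$. Let $h\to0$. ∎

## 5. Proofs of Theorems B and C

### Proof of Theorem B

By scaling, assume $r=1$, $K=-1$, $t_*=0$ and $m(B_{10})=1$. Constants depend only on $N$ and $R$.

**Step 1: a localized scheme converges to $u$.** Let $h<1/2$. By Lemma 4 and averaging, there is $t_0\in(-13,-13+h)$ such that, with $t_k=t_0+kh$,
$$\sum_{t_k\le11}\int_{B_9}\varepsilon_h(\cdot,t_k)\le\frac1h\int_{-13}^{12}\int_{B_9}\varepsilon_h\longrightarrow0.\tag{9}$$
Let $\chi:M\to[0,1]$ be 1-Lipschitz, equal to 1 on $B_7$ and to 0 outside $B_8$. Put $v_0=u(t_0)$, and let $v_{k+1}(x)$ be the center of
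$$\chi(x)\,(v_k)_*p_h(x,\cdot)+(1-\chi(x))\,u(t_k)_*p_h(x,\cdot).$$
Let $q_k=\Psi(u(t_k),v_k)$. Draw $y$ from $p_h(x,\cdot)$ and put $P'=u(y,t_k)$. Independently, put $Q'=v_k(y)$ with probability $\chi(x)$, and $Q'=P'$ otherwise. Lemma 2 gives $q_{k+1}\le\chi H_hq_k+C\varepsilon_h(\cdot,t_k)$. By (H1),
$$\int_{B_9}q_{k+1}\le\int_{B_9}q_k+Ch^2+C\int_{B_9}\varepsilon_h(\cdot,t_k).$$
Since $q_0=0$, (9) yields
$$\max_{t_k\le11}\int_{B_9}\delta^p(u(t_k),v_k)\to0.\tag{10}$$

**Step 2: the scheme is uniformly Lipschitz.** Take $\eta$ as in (H4) for $B_6\Subset B_7$. Let $\theta$ be 0 on $(-\infty,-12]$, 1 on $[-11,\infty)$, and linear in between. Put $\zeta_k=\theta(t_k)\eta+\sqrt h$. We claim that, for $\Lambda=\Lambda(N,R)$ large,
$$\operatorname{lip}v_k\le\Lambda\,\psi(v_k)/\zeta_k\quad\text{on }M,\qquad k\ge1.\tag{11}$$
By Lemma 3(3), these maps are Lipschitz and (11) holds wherever $\zeta_k=\sqrt h$. This covers $k=1$ and all points outside $B_7$.

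Suppose (11) holds for $k$ and fails for $k+1$ at some $x\in B_7$. Near $x$ we have $v_{k+1}=T_hv_k$. Let $y$ have law $p_h(x,\cdot)$, and write
$$a=a(x),\quad \psi=\psi(v_{k+1}(x)),\quad\psi'=\psi(v_k(y)),\quad z=\zeta_{k+1}(x)\le2,\quad\xi=z-\zeta_k(y).$$
Lemma 3(2) and the failure of (11) imply
$$e^{-h}a\psi<\mathbb E\big[\psi'\,z/\zeta_k(y)\big].\tag{12}$$
By (H4), $|\mathbb E\xi|\le Ch$. By (H1), $\mathbb E|\xi|^j\le Ch^{j/2}$ for $j=2,3$. Since $\zeta_k\ge\sqrt h$,
$$\frac z{\zeta_k(y)}=1+\frac\xi z+\frac{\xi^2}{z^2}\frac z{\zeta_k(y)}\le1+\frac\xi z+\frac{\xi^2}{z^2}\Big(1+\frac{|\xi|}{\sqrt h}\Big).$$
By (5), $\mathbb E\psi'\le a\psi-c(1-a)$ and $\mathbb E(\psi'-\psi)^2\le2(1-a)$. Writing $\psi'\xi=\psi\xi+(\psi'-\psi)\xi$, we obtain
$$\mathbb E\big[\psi'z/\zeta_k(y)\big]\le a\psi-c(1-a)+\frac{C\sqrt{h(1-a)}}z+\frac{Ch}{z^2}\le a\psi-\frac c2(1-a)+\frac{Ch}{z^2}.$$
With (12), this gives $1-a\le Ch/z^2$. Lemma 3(1) then gives $\operatorname{lip}v_{k+1}(x)\le C_1/z$, with $C_1$ independent of $\Lambda$. For $\Lambda\ge C_1/c$ this is a contradiction, and (11) is proved.

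Geodesics between points of $B_3$ stay in $B_6$. So $v_k$ is $\Lambda$-Lipschitz on $B_3$ when $t_k\ge-11$. By (10) and $L^2$ continuity in time, $u(t)$ has a $\Lambda$-Lipschitz representative on $B_3$ for every $|t|\le10$. These representatives are jointly continuous, and $e(u)\le C$ there.

**Step 3: a local EVI.** Let $0\le\varphi\in\operatorname{Lip}_c(B_3)$, let $v:M\to Y$ be Borel and Lipschitz on $B_3$, and let $-10\le s_1<s_2<10$. We claim
$$\Big[\int\varphi\,\delta^2(u,v)\Big]_{s_1}^{s_2}\le\int_{s_1}^{s_2}\!\!\int\Big(\varphi\big(e(v)-e(u)\big)+\varphi\,e(u)\,\delta^2(u,v)+2|\nabla\varphi|\sqrt{e(u)}\,\delta(u,v)\Big).\tag{13}$$
Write $u_x=u(x,t)$, $v_x=v(x)$ and $\Gamma(x,y)=\langle u_x,v_x\rangle-\langle u_y,v_x\rangle$. Taking $Z=v_x$ in the definition of $\varepsilon_h$ gives, at $x$,
$$\delta^2(u(t+h),v)-\delta^2(u(t),v)\le-2(1-a_h)\langle u(t+h),v\rangle+2\int\Gamma(x,y)\,p_h(x,dy)+2\varepsilon_h .$$
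Multiply by $\varphi/h$ and integrate in $x$ and $t$. By Lemma 4, the last term disappears as $h\to0$, and the first term on the right tends to $\iint\varphi\,e(u)(\delta^2(u,v)-2)$.

In the middle term, symmetry of the kernel lets us replace $2\varphi(x)\Gamma(x,y)$ by
$$\varphi(x)\big(\Gamma(x,y)+\Gamma(y,x)\big)+(\varphi(x)-\varphi(y))\Gamma(x,y).$$
By (3) and the triangle inequality,
$$\Gamma(x,y)+\Gamma(y,x)\le\tfrac12\big(\delta^2(u_x,u_y)+\delta^2(v_x,v_y)\big),$$
$$|\Gamma(x,y)|\le\delta(u_x,u_y)\,\delta(u_x,v_x)+\delta^2(u_x,u_y).$$
The resulting cubic term, and the points outside a neighborhood of $\operatorname{supp}\varphi$, contribute $O(\sqrt h)$ by Step 2 and (H1). By Lemma 1 and Cauchy–Schwarz, the upper limit of the middle term is at most
$$\iint\Big(\varphi\,(e(u)+e(v))+2|\nabla\varphi|\sqrt{e(u)}\,\delta(u,v)\Big).$$
This proves (13).

**Step 4: regularity in time.** Now let $\eta\in\operatorname{Lip}_c(B_3)$ and $\theta\in\operatorname{Lip}_c((-5,5))$ be cutoffs equal to 1 on $B_2$ and $[-4,4]$ respectively. For $0\le s\le2$ put
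$$\Phi(s)=\iint\theta\,\eta^2\,\delta^2(u(t+s),u(t)).$$
Apply (13) on $[t,t+s]$ with $v=u(t)$ and $\varphi=\eta^2$. Multiply by $\theta(t)$ and integrate in $t$. Since $e(u)\le C$, moving the time shift onto $\theta$ gives
$$\iint\theta\eta^2\big(e(u(t))-e(u(t+\sigma))\big)\le C\sigma .$$
The other two integrands in (13) are at most $C\eta\,\delta(u,v)$. Therefore
$$\Phi(s)\le C\int_0^s\big(\sigma+\sqrt{\Phi(\sigma)}\big)\,d\sigma .$$
Taking the supremum over $[0,s]$ gives $\Phi(s)\le Cs^2$.

By Corollary 5, $q=\Psi(u(\cdot+s),u)$ is a bounded subsolution. Apply (H5) with $\alpha=2/p$:
$$\sup_{D_1}\delta^2(u(t+s),u(t))\le\sup_{D_1}q^{2/p}\le C\Phi(s)\le Cs^2 .$$
Together with Step 2, this proves Theorem B. ∎

### Proof of Theorem C

Fix $t,s>0$ and balls $V\Subset U$. Put $h=t/j$ and $v_k=T_h^ku_0$. As in (9), choose $t_0\in(s,s+h)$ so that $\sum_{k<j}\int_U\varepsilon_h(\cdot,t_k)\to0$, where $t_k=t_0+kh$. By Lemma 2, $q_k=\Psi(u(t_k),v_k)$ satisfies $q_{k+1}\le H_hq_k+C\varepsilon_h(\cdot,t_k)$.

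Let $H^U$ be the Dirichlet heat semigroup of $U$, and put $g_k=H^U_{t-kh}1_V$. Then $0\le g_k\le1_U$ and $H_hg_{k+1}\ge g_k$. Since $q_k\le C$,
$$\int g_{k+1}q_{k+1}\le\int g_kq_k+C\int(g_{k+1}-g_k)+C\int_U\varepsilon_h(\cdot,t_k).$$
Summing over $k$ gives
$$\limsup_j\int_V\Psi(u(t+s),v_j)\le\int_U\Psi(u(s),u_0)+C\Big(m(V)-\int H^U_t1_V\Big).$$
Let $s\downarrow0$ and then $U\uparrow M$. Since $H^U_t1_V\uparrow H_t1_V$, which has integral $m(V)$, the product formula follows.

Put $\phi_k=\langle v_k,o\rangle/\cos R\ge1$. By (5), $H_h\phi_k\le a\phi_{k+1}$. If $u_0$ is Lipschitz, Lemma 3(2) and induction give
$$\operatorname{lip}v_k\le e^{-Kkh}\operatorname{Lip}(u_0)\,\phi_k .$$
This yields the second estimate. For the first, we prove by induction that
$$1+A(kh)(\operatorname{lip}v_k)^2\le\phi_k^2\qquad(k\ge1).$$
For $k=1$ this follows from Lemma 3(1), since $a\phi_1\ge1$. Assume it for $k$, and put $G=((\phi_k^2-1)/A(kh))^{1/2}$. Use the identity $A((k+1)h)=A(h)+e^{2Kh}A(kh)$, parts 1 and 2 of Lemma 3, and Jensen's inequality:
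$$a^2\big(1+A((k+1)h)(\operatorname{lip}v_{k+1})^2\big)\le1+A(kh)(H_hG)^2\le(H_h\phi_k)^2\le a^2\phi_{k+1}^2 .$$
Finally $\phi_j^2-1\le\tan^2R$, and Lipschitz bounds pass to the limit. ∎

## 6. Proof of Theorem A

### An interpolation along which the energy is convex

For $z,w\in\mathcal C$, let $z\oplus w$ be twice their midpoint. This is their vector sum in the flat sector that they span. The CAT(0) inequality gives
$$|z\oplus w|^2=|z|^2+|w|^2+2\langle z,w\rangle,\qquad\langle z\oplus w,y\rangle\ge\langle z,y\rangle+\langle w,y\rangle.\tag{14}$$
Expanding with (14), for $Z\in Y$ and $\beta,\beta'\ge0$,
$$|(z\oplus\beta Z)-(z'\oplus\beta'Z)|^2\le|z-z'|^2+2(\beta-\beta')(\langle z,Z\rangle-\langle z',Z\rangle)+(\beta-\beta')^2 .$$
Hence, for bounded Sobolev $z$ and $\beta\ge0$,
$$e(z\oplus\beta Z)\le e(z)+2\nabla\beta\cdot\nabla\langle z,Z\rangle+|\nabla\beta|^2.\tag{15}$$

**Lemma 6.** Let $u,v\in\mathcal A$, let $D=\delta(u,v)$, and let $s:\Omega\to[0,1]$ be Lipschitz. There is $W\in\mathcal A$ with $\delta(W,u)\le CsD$ such that, for all $Z\in Y$,
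$$\langle W,Z\rangle\ge(1-s)\langle u,Z\rangle+s\langle v,Z\rangle+\tfrac13s(1-s)D^2\cos R,\tag{16}$$
$$e(W)\le(1-s)e(u)+s\,e(v)+C|\nabla s|D\big(\sqrt{e(u)}+\sqrt{e(v)}+|\nabla s|D\big).\tag{17}$$

*Proof.* Let $z=(1-s)u\oplus sv$ be the geodesic interpolation in $\mathcal C$. Then $|z|^2=1-s(1-s)D^2$, and $f=\langle z,o\rangle$ lies in $[\cos R,1]$. Define
$$\gamma=\sqrt{f^2+s(1-s)D^2},\qquad\beta=\gamma-f,\qquad W=z\oplus\beta o .$$
Since $\beta(\beta+2f)=s(1-s)D^2$, we have $|W|=1$, so $W$ takes values in $Y$. The same identity gives
$$\tfrac13s(1-s)D^2\le\beta\le\frac{sD^2}{2\cos R}.$$
Thus $\delta(W,u)\le sD+\beta\le CsD$, and (16) follows from (14).

For constant $s$, the CAT(0) comparison [KS, Corollary 2.1.3] states that
$$|z_x-z_y|^2\le(1-s)\delta^2(u_x,u_y)+s\,\delta^2(v_x,v_y)-s(1-s)(D_x-D_y)^2 .$$
Use this with the value $s(x)$. Changing the parameter at $y$ to $s(y)$ moves $z_y$ by $|s(x)-s(y)|D_y$. Therefore
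$$\sqrt{e(z)}\le\big((1-s)e(u)+s\,e(v)-s(1-s)|\nabla D|^2\big)^{1/2}+|\nabla s|D .$$
The chain rule and Cauchy–Schwarz give
$$|\nabla\gamma|\le\big(|\nabla f|^2+s(1-s)|\nabla D|^2\big)^{1/2}+C|\nabla s|D .$$
By (15), $e(W)\le e(z)+|\nabla\gamma|^2-|\nabla f|^2$. The terms $s(1-s)|\nabla D|^2$ cancel. Since $|\nabla f|\le\sqrt{e(z)}$ and $|\nabla D|\le\sqrt{e(u)}+\sqrt{e(v)}$, we obtain (17).

Finally, $d(W,u_0)\in W^{1,2}(\Omega)$ is nonnegative and bounded by $C(d(u,u_0)+d(v,u_0))\in W^{1,2}_0(\Omega)$. So it lies in $W^{1,2}_0(\Omega)$, and $W\in\mathcal A$. ∎

We also use the following closure property. An $L^2_{loc}$ limit of maps $v_i\in\mathcal A$ with $E(v_i)$ and $d_2(v_i,u_0)$ bounded lies in $\mathcal A$. This follows from (S3) and the weak closedness of $W^{1,2}_0(\Omega)$.

### Step 1: the discrete problem

Write $\frac12d^2(P,Q)=F(\langle P,Q\rangle)$ with $F=\frac12\arccos^2$. On $[\cos2R,1]$ the function $F$ is smooth and convex, with $F'(\cos d)=-d/\sin d\le-1$.

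Let $\mathcal F=E+\frac1{2\tau}d_2^2(\cdot,g)$ with $g\in\mathcal A$. Lemma 6 with $s=\frac12$ gives
$$\mathcal F(W)\le\frac{\mathcal F(u)+\mathcal F(v)}2-\frac{\cos R}{12\tau}\int\delta^2(u,v).$$
So minimizing sequences are $d_2$-Cauchy. By (S3) and the closure property, there is a unique minimizer. This proves part 1.

Put $E^\tau_k=E(u^\tau_k)$. Comparison with $u^\tau_{k-1}$ gives
$$d_2^2(u^\tau_k,u^\tau_{k-1})\le2\tau(E^\tau_{k-1}-E^\tau_k),\qquad d_2^2(u^\tau_k,u_0)\le2k\tau E_0.\tag{18}$$

### Step 2: the Euler–Lagrange inequality

Let $u=u^\tau_k$, $g=u^\tau_{k-1}$, $Z\in Y$ and $0\le\eta\in\operatorname{Lip}_c(\Omega)$. For small $s>0$ write $u\oplus s\eta Z=r\,u^s$, where $u^s\in\mathcal A$ and $r^2=1+2s\eta f_Z+s^2\eta^2$. By (2) and (15),
$$e(u^s)\le r^{-2}e(u\oplus s\eta Z)\le e(u)+2s\big(\nabla\eta\cdot\nabla f_Z-\eta\,e(u)f_Z\big)+O(s^2),$$
with the error measured in $L^1$. By (14),
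$$\langle u^s,g\rangle\ge\langle u,g\rangle+s\eta\,\ell(g;u,Z)-Cs^2\eta^2 .$$
Also $\delta(u^s,u)\le Cs\eta$. Expand $F$ in the inequality $\mathcal F(u^s)\ge\mathcal F(u)$, divide by $s$, and let $s\downarrow0$. This gives
$$-\Delta f_Z\ge e(u)f_Z+b\,\ell(g;u,Z),\qquad b=\frac{d(u,g)}{\tau\sin d(u,g)}.\tag{19}$$
Since $d(u,g)\le2R<\pi$, we have
$$|b-1/\tau|\le Cd^2(u,g)/\tau.\tag{20}$$
Omitting the penalty term shows that local minimizers of $E$ are stationary weak solutions.

### Step 3: the discrete solutions converge

We use the recursion method of Crandall–Liggett and Kobayashi [CL, Ko]. Let $q_{k,j}=\Psi(u^\tau_k,u^\sigma_j)$, which lies in $W^{1,2}_0\cap L^1\cap L^\infty(\Omega)$. For $k,j\ge1$, (19) and Corollary 5(2) give
$$-\Delta q_{k,j}\le G:=b\,(q_{k-1,j}-q_{k,j})+b'\,(q_{k,j-1}-q_{k,j}).$$
Testing with $\min(q_{k,j}/\epsilon,1)$ and letting $\epsilon\downarrow0$ gives $\int_{\{q_{k,j}>0\}}G\ge0$. On $\{q_{k,j}=0\}$ we have $G\ge0$. Hence $\int_\Omega G\ge0$.

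Put $\alpha_{k,j}=\int q_{k,j}$. By (18), (20) and the boundedness of $\Psi$,
$$\frac{\alpha_{k,j}-\alpha_{k-1,j}}\tau+\frac{\alpha_{k,j}-\alpha_{k,j-1}}\sigma\le C(E^\tau_{k-1}-E^\tau_k)+C(E^\sigma_{j-1}-E^\sigma_j).\tag{21}$$
Also $\alpha_{k,0}\le Ck\tau E_0$ and $\alpha_{0,j}\le Cj\sigma E_0$.

The difference operator in (21) annihilates $\nu_{k,j}=(k\tau-j\sigma)^2+k\tau^2+j\sigma^2$. By concavity, it is nonnegative on $\sqrt{\nu_{k,j}}$. Induction on $k+j$ gives
$$\alpha_{k,j}\le CE_0\sqrt{\nu_{k,j}}+C\tau(E_0-E^\tau_k)+C\sigma(E_0-E^\sigma_j).$$
Since $\Psi\ge\delta^p$, the maps $u^\tau(t)$ converge to a limit $u(t)$ at the rate stated in part 2.

By (18), the closure property and (S3), we have $u(t)\in\mathcal A$ and $E(u(t))\le E_0$. The discrete speeds $d_2(u^\tau_k,u^\tau_{k-1})/\tau$ are bounded in $L^2(0,\infty)$. By Fatou's lemma, any weak limit of them bounds the metric speed of $u$. So $u$ is $AC^2$ for $d_2$, with $u(0)=u_0$.

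### Step 4: the limit is a weak solution

Since $f_Z$ may be negative, we need strong convergence of the energy densities. Let $v\in\mathcal A$. Let $0\le\eta\le1$ be either in $\operatorname{Lip}_c(\Omega)$ or identically 1. Compare $u^\tau_k$ with the map $W$ of Lemma 6 for $s=\epsilon\eta$, and let $\epsilon\downarrow0$. This gives
$$\int\eta\,e(u^\tau_k)\le\int\eta\,e(v)+C\int\delta(u^\tau_k,v)\Big(|\nabla\eta|\big(\sqrt{e(u^\tau_k)}+\sqrt{e(v)}\big)+\eta\,\frac{d(u^\tau_k,u^\tau_{k-1})}\tau\Big).\tag{22}$$
Take $\eta$ compactly supported, $v=u(t)$ and $k=\lceil t/\tau\rceil$, and integrate over $t\in(0,T)$. The last bracket is bounded in $L^2$, while $\delta(u^\tau,u)\to0$ in $L^2(\operatorname{supp}\eta\times(0,T))$. Hence
$$\limsup_{\tau\to0}\iint\eta\,e(u^\tau)\le\iint\eta\,e(u).$$
The midpoints in $\mathcal C$ of $u^\tau$ and $u$ converge to $u$. Convexity of the distance in $\mathcal C$, (S3) and Fatou's lemma give
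$$\iint\eta\,e(u)\le\liminf_{\tau\to0}\iint\eta\Big(\frac{\sqrt{e(u^\tau)}+\sqrt{e(u)}}2\Big)^2 .$$
By the parallelogram identity, $\sqrt{e(u^\tau)}\to\sqrt{e(u)}$ in $L^2_{loc}$.

By (20), the forcing term in (19) equals
$$\frac{\langle u^\tau_{k-1},Z\rangle-\langle u^\tau_k,Z\rangle}\tau+O\Big(\frac{d^2(u^\tau_k,u^\tau_{k-1})}\tau\Big).$$
By (18), the error has space-time integral $O(\tau E_0)$. Letting $\tau\to0$ in (19) therefore gives (1). This proves part 2.

### Step 5: uniqueness and long-time behavior

Let $u,v$ be weak solutions that are $AC^2$ curves in $\mathcal A$ with bounded energy. By Corollary 5, $q=\Psi(u,v)$ is a subsolution. It belongs to $L^2(0,T;W^{1,2}_0)\cap H^1(0,T;L^2)$ for every $T$. Testing with $q$ gives
$$\|q(t)\|_2\le e^{-\lambda_1t}\|q(0)\|_2,\tag{23}$$
where $\lambda_1\ge0$ in general. This completes part 3.

Now assume $m(\Omega)<\infty$ and $\lambda_1>0$. Apply (23) with $v=u(\cdot+s)$. Since $\|q(0)\|_2$ is bounded uniformly in $s$, the maps $u(t)$ converge exponentially in $d_2$ to some $u_\infty\in\mathcal A$.

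By (18), some $k\le\lceil T/\tau\rceil$ has discrete speed at most $\sqrt{2E_0/T}$. Use (22) for this $k$ with $\eta\equiv1$, then the monotonicity of $E^\tau_k$, and let $\tau\to0$. This gives
$$E(u(T))\le E(v)+C\sqrt{m(\Omega)E_0/T}\qquad(v\in\mathcal A).$$
So $u_\infty$ minimizes $E$. Every minimizer is a stationary weak solution by Step 2, and hence equals $u_\infty$ by (23). This proves part 4. ∎

## References

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, Birkhäuser, 2005.

[AHT] L. Ambrosio, S. Honda, D. Tewodrose, Short-time behavior of the heat kernel and Weyl's law on RCD*(K,N) spaces, Ann. Global Anal. Geom. 53 (2018).

[B+] C. Breiner, A. Fraser, L.-H. Huang, C. Mese, P. Sargent, Y. Zhang, Regularity of harmonic maps from polyhedra to CAT(1) spaces, Calc. Var. 57 (2018).

[BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

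[BS] E. Bruè, D. Semola, Constancy of the dimension for RCD(K,N) spaces via regularity of Lagrangian flows, Comm. Pure Appl. Math. 73 (2020).

[CL] M. Crandall, T. Liggett, Generation of semi-groups of nonlinear transformations on general Banach spaces, Amer. J. Math. 93 (1971).

[Ge] L. Gennaioli, Lipschitz continuity of harmonic maps between RCD(K,N) spaces and CAT(κ) spaces, arXiv:2607.27010.

[GT] N. Gigli, A. Tyulenev, Korevaar–Schoen's energy on strongly rectifiable spaces, Calc. Var. 60 (2021); arXiv:2002.07440.

[HKW] S. Hildebrandt, H. Kaul, K.-O. Widman, An existence theorem for harmonic mappings of Riemannian manifolds, Acta Math. 138 (1977).

[HZZ] B.-X. Han, H.-C. Zhang, X.-P. Zhu, Lipschitz regularity of harmonic map heat flows from RCD spaces into CAT(0) spaces, arXiv:2608.03442.

[J1] J. Jost, Ein Existenzbeweis für harmonische Abbildungen, die ein Dirichletproblem lösen, mittels der Methode des Wärmeflusses, Manuscripta Math. 34 (1981).

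[J2] J. Jost, Nonlinear Dirichlet forms, in *New Directions in Dirichlet Forms*, AMS/IP, 1998.

[JK] W. Jäger, H. Kaul, Uniqueness and stability of harmonic maps and their Jacobi fields, Manuscripta Math. 28 (1979).

[JLZ] R. Jiang, H. Li, H.-C. Zhang, Heat kernel bounds on metric measure spaces and some applications, Potential Anal. 44 (2016).

[Ke] W. Kendall, Convexity and the hemisphere, J. London Math. Soc. 43 (1991).

[Ko] Y. Kobayashi, Difference approximation of Cauchy problems for quasi-dissipative operators and generation of nonlinear semigroups, J. Math. Soc. Japan 27 (1975).

[KS] N. Korevaar, R. Schoen, Sobolev spaces and harmonic maps for metric space targets, Comm. Anal. Geom. 1 (1993).

[Li] H. Li, Dimension-free Harnack inequalities on RCD(K,∞) spaces, J. Theoret. Probab. 29 (2016).

[LSSW] F.-H. Lin, A. Segatti, Y. Sire, C. Wang, Heat flow of harmonic maps into CAT(0)-spaces, arXiv:2601.18046.

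[LW] F.-H. Lin, C. Wang, Remarks on the heat flow of harmonic maps into CAT(0)-spaces, arXiv:2603.10411.

[LY] T. Laux, N. K. Yip, Analysis of diffusion generated motion for mean curvature flow in codimension two: a gradient-flow approach, Arch. Ration. Mech. Anal. 232 (2019).

[LZZ] Z.-Y. Liu, H.-C. Zhang, X.-P. Zhu, Boundary regularity of harmonic map heat flows from RCD spaces into CAT(0) spaces, arXiv:2609.13652.

[Ma] U. Mayer, Gradient flows on nonpositively curved metric spaces and harmonic maps, Comm. Anal. Geom. 6 (1998).

[MN] A. Mondino, A. Naber, Structure theory of metric measure spaces with lower Ricci curvature bounds, J. Eur. Math. Soc. 21 (2019).

[MS] A. Mondino, D. Semola, Lipschitz continuity and Bochner–Eells–Sampson inequality for harmonic maps from RCD(K,N) spaces to CAT(0) spaces, arXiv:2202.01590.

[Sa] G. Savaré, Self-improvement of the Bakry–Émery condition and Wasserstein contraction of the heat flow in RCD(K,∞) metric measure spaces, Discrete Contin. Dyn. Syst. 34 (2014).

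[Se] T. Serbinowski, *Harmonic maps into metric spaces with curvature bounded above*, thesis, University of Utah, 1995.

[St1] K.-T. Sturm, Analysis on local Dirichlet spaces II, Osaka J. Math. 32 (1995).

[St2] K.-T. Sturm, Probability measures on metric spaces of nonpositive curvature, Contemp. Math. 338 (2003).

[St3] K.-T. Sturm, A semigroup approach to harmonic maps, Potential Anal. 23 (2005).

[Y] T. Yokota, Convex functions and barycenter on CAT(1)-spaces of small radii, J. Math. Soc. Japan 68 (2016).

[ZZ1] H.-C. Zhang, X.-P. Zhu, Lipschitz continuity of harmonic maps between Alexandrov spaces, Invent. Math. 211 (2018).

[ZZ2] H.-C. Zhang, X.-P. Zhu, Lipschitz regularity of harmonic map heat flows into CAT(0) spaces, arXiv:2601.20579.
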